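# Sharp adaptive density estimation under local differential privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a density of unknown Sobolev smoothness under $L^2$-loss, when every observation has to be privatised by its owner. We first determine the minimax risk, including its constant, over all interactive locally private protocols. Next we consider protocols without interaction, for which adaptation costs a logarithmic factor, and compute the exact cost in closed form. We then construct a protocol with two rounds. A vanishing fraction of the sample is used to estimate the squared bias of a family of linear estimators, and the privacy mechanism for the rest is chosen by balancing this estimate against the variance. This protocol attains the minimax risk, with the exact constant, on all Sobolev balls simultaneously.

## 1. Introduction

Local differential privacy requires that each observation be randomised before anyone but its owner sees it. The randomisation is chosen before the data are collected, and in nonparametric problems the best choice depends on the smoothness of the unknown function. This paper determines what is lost by not knowing the smoothness. We consider independent observations $X_1,\dots,X_n$ from a density $f$ on the circle $\mathbb T=\mathbb R/\mathbb Z$, with Fourier coefficients $\theta_j$, and the Sobolev balls

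$$S^\beta(M)=\Big\{f \text{ a density}:\ \sum_{j\ne0}|j|^{2\beta}|\theta_j|^2\le M\Big\},\qquad \beta,M>0 .$$

The statistician receives reports whose distribution changes by a factor of at most $e^\varepsilon$ when one observation is changed. The level $\varepsilon>0$ is fixed throughout. The minimax risk is

$$\mathcal R_n(\beta,M)=\inf\ \sup_{f\in S^\beta(M)}\mathrm E_f\|\hat f-f\|^2, \tag{1.1}$$

where the infimum is over all such protocols and all estimators. A procedure is *rate adaptive* if its maximal risk is $O(n^{-\beta/(1+\beta)})$, locally uniformly in $(\beta,M)$. It is *sharp adaptive* if in addition its maximal risk is $(1+o(1))\mathcal R_n(\beta,M)$ for every $(\beta,M)$.

Without privacy the theory is classical. The exact asymptotic minimax risk was found by Pinsker [15] in white noise and by Efromovich and Pinsker [11] for densities, and it can be attained without knowing $(\beta,M)$ [10].

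Under local privacy, Duchi, Jordan and Wainwright [8] showed that the minimax rate is $n^{-\beta/(1+\beta)}$. Exact constants are available for finite-dimensional problems [1, 17, 20]. Butucea, Dubois, Kroll and Saumard [4] constructed estimators that adapt to the smoothness up to logarithmic factors. Cai, Chakraborty and Vuursteen [6] showed that a logarithmic loss is unavoidable if the data holders report once and independently of each other. A logarithmic price also appears in the recent confidence sets of Khan and Randrianarisoa [14]. To our knowledge two questions have remained open. What is the exact size of (1.1)? And is the cost of adaptation caused by privacy, or only by the absence of interaction?

We answer both. First we show that $n^{\beta/(1+\beta)}\mathcal R_n(\beta,M)$ converges, and identify the limit through an extremal problem for bounded functions. Next we find the exact adaptive risk of non-interactive protocols, which sharpens the logarithmic order known from [6] to a closed-form constant. Finally we show that two rounds remove the cost entirely: there is a sharp adaptive procedure.

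The construction uses the idea of Szabó, van der Vaart and van Zanten [18], which builds on Robins and van der Vaart [16]. They tune a posterior distribution by comparing an unbiased estimate of its squared bias with its spread. This works because the squared bias can be estimated more accurately than the function itself. Here we use the same fact to tune the privacy mechanism. A small pilot sample is too weak to estimate $f$ at the optimal rate, but it estimates the risks of the competing mechanisms with vanishing relative error.

Several other ingredients have precedents. Quadratic functionals under local privacy are studied in [5]. Tests of smoothness are used to set communication budgets in [19], and two-step private procedures for parametric efficiency appear in [17]. Unbiased risk estimation over families of linear filters is treated in [7], and two-valued mechanisms in [13]. The norm (2.4) below is a relative of the factorisation norm in [9]. Our lower bounds combine the van Trees approach to Pinsker's theorem [3, 12] with the decomposition of Fisher information in [2].

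Section 2 describes the protocols and states the results. The three theorems are proved in Sections 3, 4 and 5. Section 6 contains the information inequality behind both lower bounds, and auxiliary lemmas are collected in Section 7.

### 1.1. Notation

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb T)$. We put $e_j(x)=\exp(2\pi\mathrm ijx)$ and $c_j(g)=\int g\bar e_j$, so that $\theta_j=c_j(f)$. Sums over $j$ or $k$ run over the nonzero integers unless stated otherwise. A *weight* is a finitely supported real sequence $\lambda$ with $\lambda_{-j}=\lambda_j$, and $\|\lambda\|_1=\sum_j|\lambda_j|$. We set $0/0=0$ and

$$\kappa=\sinh^2(\varepsilon/2),\qquad \tau=\tanh(\varepsilon/2),\qquad A=\pi/(\sqrt8\,\tau).$$

The notation $a\lesssim b$ means that $a/b$ is bounded by a constant that does not depend on $n$ or $f$.

## 2. Main result

### 2.1. Model

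Let $\mathcal D$ be the set of probability densities $b$ on $\mathbb T$ with $b(x)\le e^\varepsilon b(y)$ for all $x,y$. A *protocol* produces a transcript $Z$, with values in a standard Borel space, whose conditional distribution given the data $x_1,\dots,x_n$ is

$$\prod_{i=1}^n b_{i,z}(x_i)\,P_0(dz),\qquad b_{i,z}\in\mathcal D. \tag{2.1}$$

Here $P_0$ is the law of $Z$ under the uniform density, and $b_{i,z}(x)$ is jointly measurable.

The usual definitions lead to this form, up to null sets. If person $i$ draws a report from an $\varepsilon$-private kernel $Q_i(\cdot\mid X_i,Z_1,\dots,Z_{i-1})$, then $b_{i,z}(x)$ is the density of $Q_i(\cdot\mid x,z_1,\dots,z_{i-1})$ relative to its average over $x$. If persons are questioned repeatedly and the whole transcript is private, one collects the likelihood factors of each person and normalises them.

A protocol is *non-interactive* if $Z=(Z_0,Z_1,\dots,Z_n)$, where $Z_0$ is public randomness and, given $Z_0$, each $Z_i$ is generated from $X_i$ alone, independently of the other reports. Then $b_{i,Z}$ is a function of $(Z_0,Z_i)$.

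Our upper bounds use additive noise only. A *design* $\nu$ is the law of a random member $b$ of $\mathcal D$, that is, of a jointly measurable function of $x$ and a random label. Its *spectrum* is

$$I_j=I_j(\nu)=\mathrm E_\nu|c_j(b)|^2 .$$

Under the design $\nu$, person $i$ draws $b_i\sim\nu$ and then $W_i\sim b_i$, and reports the label of $b_i$ together with $Y_i=X_i+W_i$ modulo 1. This is $\varepsilon$-private, because $Y_i$ has conditional density $b_i(\cdot-X_i)$. For a weight $\lambda$ with $I_j>0$ on its support, define

$$\hat f_\lambda=1+\sum_j\lambda_j\hat\theta_je_j,\qquad \hat\theta_j=\frac1{nI_j}\sum_{i=1}^n\overline{c_j(b_i)}\,\bar e_j(Y_i). \tag{2.2}$$

Since $\mathrm E_f(\bar e_j(Y_i)\mid b_i)=\theta_jc_j(b_i)$ and $|e_j|=1$, the estimator $\hat\theta_j$ is unbiased with variance at most $1/(nI_j)$. Hence, for every density $f\in L^2$,

$$\mathrm E_f\|\hat f_\lambda-f\|^2\le B(\lambda)+\frac{V(\lambda,\nu)}n,\qquad B(\lambda)=\sum_j(1-\lambda_j)^2|\theta_j|^2,\quad V(\lambda,\nu)=\sum_j\frac{\lambda_j^2}{I_j(\nu)}. \tag{2.3}$$

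The best design for $\lambda$ gives rise to

$$\Gamma(\lambda)=\inf_\nu\sqrt{V(\lambda,\nu)} . \tag{2.4}$$

By Lemma 7.1, $\Gamma$ is a norm equivalent to $\|\cdot\|_1$.

### 2.2. Known regularity

Let $h_\beta(y)=(1-|y|^\beta)_+$ and consider the Pinsker weights $\lambda^{\beta,N}_j=h_\beta(j/N)$. They satisfy

$$B(\lambda^{\beta,N})\le MN^{-2\beta},\qquad f\in S^\beta(M). \tag{2.5}$$

Lemma 7.3 shows that the limit

$$v_\beta=\lim_{N\to\infty}\frac{\Gamma(\lambda^{\beta,N})}N \tag{2.6}$$

exists, and that $\kappa^{-1/2}\le v_\beta(1+\beta)/(2\beta)\le A$. Define

$$r_n(\beta,M)=\min_{N>0}\Big\{MN^{-2\beta}+\frac{v_\beta^2N^2}n\Big\}=(1+\beta)M^{\frac1{1+\beta}}\Big(\frac{v_\beta^2}{\beta n}\Big)^{\frac\beta{1+\beta}} . \tag{2.7}$$

The minimum is attained at $N_*=(\beta Mn/v_\beta^2)^{1/(2+2\beta)}$.

**Theorem 2.1.** *For all $\beta,M>0$ we have $\mathcal R_n(\beta,M)=(1+o(1))\,r_n(\beta,M)$, where the infimum in (1.1) is over all protocols (2.1). This value is attained by a non-interactive protocol that depends on $(\beta,M)$.*

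*Proof.* See Section 3. ∎

### 2.3. Non-interactive protocols

Interaction is thus of no use when $(\beta,M)$ is known. The situation changes when $\beta$ ranges over an interval $[\beta_1,\beta_2]$. The spectrum of any design has total mass at most $\kappa$, and a non-interactive protocol must spread this mass over all frequency scales that may be relevant. Put $\Delta=(2+2\beta_1)^{-1}-(2+2\beta_2)^{-1}$ and

$$\psi_n(\beta,M)=(1+\beta)M^{\frac1{1+\beta}}\Big(\frac{2\beta\,\Delta}{(1+\beta)(2+\beta)\sinh^2(\varepsilon/2)}\cdot\frac{\log n}{n}\Big)^{\frac\beta{1+\beta}} . \tag{2.8}$$

**Theorem 2.2.** *For all $0<\beta_1<\beta_2<\infty$ and $M>0$,*

$$\lim_{n\to\infty}\ \inf\ \sup_{\beta\in[\beta_1,\beta_2]}\ \sup_{f\in S^\beta(M)}\frac{\mathrm E_f\|\hat f-f\|^2}{\psi_n(\beta,M)}=1,$$

*where the infimum is over all non-interactive protocols and all estimators. In particular, no non-interactive procedure is rate adaptive.*

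*Proof.* See Section 4. ∎

### 2.4. Risk based method with two rounds

Let $\ell=\lceil\log n\rceil$. Let $\Lambda$ consist of the weights $\lambda^{\beta,N}$ for which $\beta\in\{1/\ell,2/\ell,\dots,\ell\}$ and $N\in[2,\sqrt n]$ is an integer power of $1+1/\ell$. Then $|\Lambda|\le\ell^4$. For each $\lambda\in\Lambda$ fix a design $\nu_\lambda$ with $V_\lambda=V(\lambda,\nu_\lambda)<\infty$.

The first round uses the square waves

$$q_j(x)=1+\tau\operatorname{sgn}\cos(2\pi jx),$$

which belong to $\mathcal D$ and satisfy $c_{\pm j}(q_j)=2\tau/\pi$. For each $1\le j\le\sqrt n$, two new groups of $m_j=\lfloor n/(j\ell^2)\rfloor$ persons add noise with density $q_j$. Let $\tilde\theta_j$ and $\tilde\theta_j'$ be the two group averages of $\pi\bar e_j(Y_i)/(2\tau)$. Then $T_j=T_{-j}=\operatorname{Re}(\tilde\theta_j\overline{\tilde\theta_j'})$ is unbiased for $|\theta_j|^2$. Following [18], we estimate the squared bias by

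$$\hat B(\lambda)=\sum_{0<|j|\le\sqrt n}(1-\lambda_j)^2T_j . \tag{2.9}$$

This round involves at most $2n/\ell$ persons. With $n_2$ the number of remaining persons, we select

$$\hat\lambda\in\arg\min_{\lambda\in\Lambda}\big\{\hat B(\lambda)+V_\lambda/n_2\big\}. \tag{2.10}$$

In the second round the remaining persons use the design $\nu_{\hat\lambda}$. The estimator $\hat f_n$ is (2.2), computed from their reports with the weight $\hat\lambda$. Every person reports only once.

**Theorem 2.3.** *There are constants $C$ and $n_0$, depending only on $\varepsilon$, such that for $n\ge n_0$, any designs $\nu_\lambda$ and every density $f\in L^2$,*

$$\mathrm E_f\|\hat f_n-f\|^2\le\Big(1+\frac C{\log n}\Big)\min_{\lambda\in\Lambda}\Big\{B(\lambda)+\frac{V_\lambda}n\Big\}+\frac{C(\log n)^{21}}n . \tag{2.11}$$

*Furthermore, if the designs satisfy $V_\lambda\le(1+1/\ell)\Gamma(\lambda)^2$, then locally uniformly in $(\beta,M)\in(0,\infty)^2$,*

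$$\sup_{f\in S^\beta(M)}\mathrm E_f\|\hat f_n-f\|^2\le(1+o(1))\,r_n(\beta,M). \tag{2.12}$$

*Hence $\hat f_n$ is sharp adaptive.*

*Proof.* See Section 5. ∎

**Remark 2.1.** A fully explicit choice of $\nu_\lambda$ takes $q_j$ with probability $2\lambda_j/\|\lambda\|_1$, for $j\ge1$. Then $V_\lambda\le A^2\|\lambda\|_1^2$ by the proof of Lemma 7.1. The resulting procedure satisfies (2.12) with the extra factor $\big(\tfrac{\pi^2}8\cosh^2(\varepsilon/2)\big)^{\beta/(1+\beta)}$, which is below $1.57$ for all $\beta$ if $\varepsilon\le1$.

### 2.5. Extension to Besov balls

Inequality (2.11) involves no smoothness assumption, so it applies to other classes as well. Suppose that $\sum_{|j|\ge J}|\theta_j|^2\le MJ^{-2s}$ for all $J\ge1$. This holds, for some $M$, on every ball of the periodic Besov space $B^s_{p,q}$ with $p\ge2$. For an integer $\beta>s$, summation over dyadic blocks gives

$$B(\lambda^{\beta,N})\le MN^{-2s}\Big(1+\sum_{k\ge0}2^{-2\beta k+2s(k+1)}\Big)\lesssim N^{-2s}.$$

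The designs of Theorem 2.3 and of Remark 2.1 both have $V_\lambda\lesssim N^2$. Taking $N$ of order $n^{1/(2+2s)}$, we see that $\hat f_n$ has risk $O(n^{-s/(1+s)})$ for every $s>0$, without a logarithmic factor.

### 2.6. Discussion

The logarithm in Theorem 2.2 comes from spreading the privacy budget over about $\log n$ scales. The first round of our method does the same. On the frequencies up to $N$ it estimates $f$ with a squared error larger than $N^2/n$ by logarithmic factors. The relevant differences of squared biases, however, are estimated with an error of order $N^{3/2}/n$, up to logarithms. The gap between the exponents $2$ and $3/2$ pays for the search over scales.

The constant in Theorem 2.2 is explicit because the harmonics of a two-valued noise density fall on scales that are useful as well. When a single scale matters, part of this energy is wasted. We have no closed form for $v_\beta$, only the characterisation (2.6) and the bounds following it, whose ratio tends to $\pi/\sqrt8$ as $\varepsilon\to0$. We have not optimised the power of the logarithm in (2.11), and we do not treat Besov spaces with $p<2$.

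## 3. Proof of Theorem 2.1

Write $r_n=r_n(\beta,M)$. For the upper bound, use $\lambda^{\beta,N_*}$ with a design that attains (2.4) up to a factor $1+o(1)$, and apply (2.3), (2.5) and (2.6).

The lower bound rests on the following lemma.

**Lemma 3.1.** *Let $0<\beta_1\le\beta_2$, $M,H>0$ and $0<\eta<1/4$. There is a $K_0$ such that the following holds for all integers $K\ge K_0$ and all $\beta\in[\beta_1,\beta_2]$. Let $\sigma$ be a weight supported on $|j|\le K$ with*

$$0\le\sigma_j\le HK^{-2\beta-1},\qquad\sum_j|j|^{2\beta}\sigma_j\le(1-2\eta)^2M. \tag{3.1}$$

*Then for every $n$ and every protocol there is a design $\nu$ such that every estimator satisfies*

$$\sup_{f\in S^\beta(M)}\mathrm E_f\|\hat f-f\|^2\ge(1-\eta)^2\sum_j\frac{\sigma_j}{1+nI_j(\nu)\sigma_j}. \tag{3.2}$$

*If the protocol is non-interactive, then $\nu$ can be chosen to depend on the protocol only.*

*Proof.* See Section 6. ∎

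Fix $\eta$ and let $K=\lceil(1+1/\beta)^{1/2}N_*\rceil$. Then $v_\beta^2K^2/n\ge r_n$, and $K^{2\beta+2}\le C_1n$ for a constant $C_1$. Put $H=2A^2C_1/\eta^2$, $\bar\sigma=HK^{-2\beta-1}$ and $M'=(1-2\eta)^2M$. Let $\Sigma$ be the set of weights supported on $|j|\le K$ that satisfy (3.1). For $\sigma\in\Sigma$ and weights $\lambda$ on $|j|\le K$ with values in $[0,1]$, define

$$G(\lambda,\sigma)=\sum_j(1-\lambda_j)^2\sigma_j+\Gamma(\lambda)^2/n .$$

The $j$th term of the sum in (3.2) is the minimum over $\lambda_j\in[0,1]$ of $(1-\lambda_j)^2\sigma_j+\lambda_j^2/(nI_j)$. So the sum is at least $\min_\lambda G(\lambda,\sigma)$, whatever the design. The function $G$ is continuous, convex in $\lambda$ and linear in $\sigma$, and both domains are compact and convex. By Lemma 3.1 and the minimax theorem, for large $n$,

$$\mathcal R_n(\beta,M)\ge(1-\eta)^2G_n,\qquad G_n=\max_\sigma\min_\lambda G=\min_\lambda\max_\sigma G .$$

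It suffices to show that

$$G_n\ge\big((1-2\eta)^2-3\eta-o(1)\big)r_n , \tag{3.3}$$

and for this we may assume that $G_n\le r_n$.

Let $\lambda$ attain the outer minimum. By linear programming duality there is a $\rho\ge0$ such that

$$G_n=\rho^2M'+\bar\sigma\sum_j\delta_j^2+\frac{\Gamma(\lambda)^2}n,\qquad \delta_j=\big((1-\lambda_j)^2-\rho^2|j|^{2\beta}\big)_+^{1/2}\,1_{\{|j|\le K\}} . \tag{3.4}$$

Each of the three terms is at most $r_n$. The Cauchy–Schwarz inequality and the choice of $H$ give

$$A^2\|\delta\|_1^2/n\le2A^2Kr_n/(n\bar\sigma)\le\eta^2r_n .$$

Put $N=\rho^{-1/\beta}\wedge K$. Since $1-\lambda_j\le\rho|j|^\beta+\delta_j$ for $|j|\le K$, we have $\lambda^{\beta,N}\le\lambda+\delta$. By Lemma 7.1,

$$\Gamma(\lambda^{\beta,N})^2/n\le\big(\Gamma(\lambda)/\sqrt n+\eta\sqrt{r_n}\big)^2\le\Gamma(\lambda)^2/n+3\eta r_n .$$

The inequality $\rho^2M'\le r_n$ forces $N\to\infty$. Hence (2.6) and (3.4) yield

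$$G_n\ge\rho^2M'+(1-o(1))v_\beta^2N^2/n-3\eta r_n .$$

If $N=K$, then $v_\beta^2N^2/n\ge r_n$. Otherwise $\rho^2=N^{-2\beta}$, and $\rho^2M'+v_\beta^2N^2/n\ge(1-2\eta)^2r_n$ by (2.7). In both cases (3.3) follows. Letting $\eta\to0$ completes the proof. ∎

## 4. Proof of Theorem 2.2

All $o(1)$ terms in this section are uniform in $\beta\in[\beta_1,\beta_2]$. Write $\psi_n=\psi_n(\beta,M)$ and

$$n'=\frac n{\Delta\log n},\qquad I_j^0=\frac{\kappa}{2|j|\Delta\log n},\qquad u_\beta^2=\frac{2\beta^2}{(1+\beta)(2+\beta)\kappa},\qquad N=N_\beta=\Big(\frac{\beta Mn'}{u_\beta^2}\Big)^{\frac1{2+2\beta}} .$$

Then $\psi_n=(1+\beta)MN^{-2\beta}$. Let $\lambda=\lambda^{\beta,N}$. We have

$$\int_0^1yh_\beta^2\,dy=\beta\int_0^1yh_\beta(1-h_\beta)\,dy=\frac{\beta^2}{2(1+\beta)(2+\beta)} .$$

Approximating sums by integrals therefore gives

$$\sum_j\frac{\lambda_j^2}{nI_j^0}=(1+o(1))\beta MN^{-2\beta},\qquad\sum_j\frac{\lambda_j(1-\lambda_j)}{nI_j^0}=(1+o(1))MN^{-2\beta}. \tag{4.1}$$

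We also use the parameter $a=1/(2+2\beta)$. It ranges over an interval $[a_1,a_2]\subset(0,1/2)$ of length $\Delta$.

### 4.1. Lower bound

Fix $\eta\in(0,1/4)$ and a non-interactive protocol. Let $I_j$ be the spectrum of the design provided by Lemma 3.1. It does not depend on $\beta$, and $\sum_jI_j\le\kappa$ by Lemma 7.1. On the set $\mathcal J=\{j:\eta N\le|j|<N\}$ define

$$\sigma_j=\frac{\lambda_j}{(1-\lambda_j)nI_j^0},\qquad\mu_j=\frac{\lambda_j}{nI_j^0},$$

and let $\sigma_j=0$ elsewhere. By (4.1) we have $\sum_j|j|^{2\beta}\sigma_j\le(1+o(1))M$. Also $\sigma_j\le2\eta^{-\beta}N/(\kappa n')\lesssim N^{-2\beta-1}$. So for large $n$ the weight $(1-3\eta)^2\sigma$ satisfies (3.1), with $K=\lceil N\rceil$ and a constant $H$ that does not depend on $\beta$.

Note that $1/\sigma_j+nI_j^0=1/\mu_j$, and that $1/x\ge2\mu-\mu^2x$ for $x>0$. Lemma 3.1 therefore gives

$$\sup_{f\in S^\beta(M)}\mathrm E_f\|\hat f-f\|^2\ge(1-3\eta)^4\sum_{j\in\mathcal J}\frac1{1/\sigma_j+nI_j}\ge(1-3\eta)^4\sum_{j\in\mathcal J}\big(\mu_j-n\mu_j^2(I_j-I_j^0)\big). \tag{4.2}$$

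Adding the two relations in (4.1), we obtain $\sum_{\mathcal J}\mu_j\ge(1-O(\eta^2)-o(1))\psi_n$. In the same way $\sum_{\mathcal J}n\mu_j^2I_j^0=\sum_{\mathcal J}\mu_j\lambda_j\lesssim\psi_n$. It is thus enough to find one $\beta$, which may depend on $n$ and the protocol, such that

$$\sum_{j\in\mathcal J}\mu_j^2I_j\le(1+o(1))\sum_{j\in\mathcal J}\mu_j^2I_j^0 . \tag{4.3}$$

Let $g_\beta(y)=y^2h_\beta(y)^21_{[\eta,1]}(y)$ and $\gamma_\beta=\int_\eta^1 g_\beta(y)\,dy/y$. On $\mathcal J$ the numbers $\mu_j^2$ are proportional to $g_\beta(|j|/N)$, and

$$\sum_jg_\beta(|j|/N)I_j^0=(1+o(1))\frac{\kappa\gamma_\beta}{\Delta\log n}. \tag{4.4}$$

As a function of $a$ we have $\log N_\beta=a\log n'+\varphi(a)$, where $\varphi$ is continuously differentiable and does not depend on $n$. Hence $d\log N_\beta/da=(1+o(1))\log n$.

For a given $j$, the values of $a$ with $|j|/N_\beta\in[\eta,1]$ form an interval of length $O(1/\log n)$. As $a$ moves in this interval, the function $g_\beta/\gamma_\beta$ changes by $o(1)$ in supremum norm. The substitution $y=|j|/N_\beta$ now shows that, uniformly in $j$,

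$$\int_{a_1}^{a_2}\frac{g_\beta(|j|/N_\beta)}{\gamma_\beta}\,da\le\frac{1+o(1)}{\log n}.$$

Multiply by $I_j/\Delta$ and sum over $j$. The average over $a$ of $\sum_jg_\beta(|j|/N_\beta)I_j/\gamma_\beta$ is then at most $(1+o(1))\kappa/(\Delta\log n)$. In view of (4.4), some $\beta$ satisfies (4.3). The lower bound follows from (4.2) on letting $\eta\to0$.

### 4.2. Upper bound

If all designs $\nu_\lambda$ in Section 2.4 are equal to one design $\nu$, then the protocol is non-interactive, and (2.11) still applies. We construct a $\nu$ whose spectrum is close to $I^0$.

Let $b^*$ equal $(1+e^\varepsilon)/2$ on an interval of length $1/(1+e^\varepsilon)$, and $(1+e^{-\varepsilon})/2$ elsewhere. Then $b^*\in\mathcal D$ and $\sum_j|c_j(b^*)|^2=\|b^*-1\|^2=\kappa$.

Fix $\eta\in(0,a_1)$. Draw $\xi$ uniformly from $\mathbb T$ and, independently, $\log\omega$ uniformly from $[(a_1-\eta)\log n,(a_2+\eta)\log n]$. Let $b$ be the density proportional to $x\mapsto b^*(\omega x+\xi)$ on $[0,1)$. It belongs to $\mathcal D$, and its normalising integral is at most $1+1/\omega$. By Lemma 7.2, for $k\ge1$,

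$$\mathrm E|c_k(b)|^2\ge\frac{1-o(1)}{(\Delta+2\eta)\log n}\sum_{j\ge1}|c_j(b^*)|^2\int_{jn^{a_1-\eta}}^{jn^{a_2+\eta}}w(y-k)\,\frac{dy}y .$$

Suppose that $n^{a_1-\eta/2}\le k\le n^{a_2+\eta/2}$. For fixed $j$ and large $n$, the range of integration contains $[k-\sqrt k,k+\sqrt k]$. Since $\int w=1$, the integral is at least $(1-o(1))/k$, uniformly in these $k$. Because $\sum_{j\ge1}|c_j(b^*)|^2=\kappa/2$, we conclude that

$$\mathrm E|c_k(b)|^2\ge(1-o(1))\frac{\Delta}{\Delta+2\eta}\,I_k^0 .$$

Let $\nu$ use this $b$ with probability $1-\eta$. Otherwise let it use a square wave $q_k$, $1\le k\le\sqrt n$, chosen with probability proportional to $1/k$. The second component ensures that $I_k(\nu)\gtrsim1/(|k|\log n)$ for all $0<|k|\le\sqrt n$.

Given $\beta$, choose $\lambda'=\lambda^{\beta',N'}\in\Lambda$ with $\beta\le\beta'\le\beta+1/\ell$ and $N_\beta\le N'\le(1+1/\ell)N_\beta$. Then $\lambda'\ge\lambda$, so that $B(\lambda')\le MN_\beta^{-2\beta}$ on $S^\beta(M)$.

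We have $N_\beta=n^{a+o(1)}$. Hence the frequencies below $n^{a_1-\eta/2}$ contribute $O(n^{2a_1-\eta-1}\log n)=o(\psi_n)$ to $V(\lambda',\nu)/n$. By the integral approximation behind (4.1), the remaining frequencies contribute at most $(1+O(\eta)+o(1))\beta MN_\beta^{-2\beta}$. Thus (2.11) bounds the risk by $(1+O(\eta)+o(1))\psi_n$. Let $\eta\to0$. ∎

## 5. Proof of Theorem 2.3

In the proof of (2.11) the constants depend only on $\varepsilon$. Put $R(\lambda)=B(\lambda)+V_\lambda/n_2$, and let $\lambda^*$ minimise $R$ over $\Lambda$. Applying (2.3) conditionally on the first round gives

$$\mathrm E_f\|\hat f_n-f\|^2\le\mathrm E_fR(\hat\lambda).$$

For $\lambda\in\Lambda$ define

$$D_\lambda=\sum_jd_j(T_j-|\theta_j|^2),\qquad d_j=(1-\lambda_j^*)^2-(1-\lambda_j)^2 .$$

All weights in $\Lambda$ vanish for $|j|\ge\sqrt n$. Hence (2.10) implies $R(\hat\lambda)\le R(\lambda^*)+D_{\hat\lambda}$, and therefore

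$$(1-1/\ell)R(\hat\lambda)\le R(\lambda^*)+\sum_{\lambda\in\Lambda}\big(D_\lambda-R(\lambda)/\ell\big)_+ . \tag{5.1}$$

We show below that

$$\mathrm E_fD_\lambda^4\lesssim\ell^{14}R(\lambda)^3/n . \tag{5.2}$$

Since $(x-y)_+\le x^4/y^3$ for $y>0$, each term of the sum in (5.1) then has expectation $\lesssim\ell^{17}/n$. Together with $|\Lambda|\le\ell^4$ and $n_2\ge(1-2/\ell)n$, this proves (2.11).

### 5.1. Proof of assertion (5.2)

For independent centred real variables $U_i$ we have

$$\mathrm E\Big(\sum_iU_i\Big)^4\le3\Big(\sum_i(\mathrm EU_i^4)^{1/2}\Big)^2 . \tag{5.3}$$

Put $s_j=j\ell^2/n$. For large $n$ we have $1/m_j\le2s_j$ for all $1\le j\le\sqrt n$. The errors $\zeta_j=\tilde\theta_j-\theta_j$ and $\zeta_j'=\tilde\theta_j'-\theta_j$ are independent averages of $m_j$ bounded centred variables. By (5.3) their absolute fourth moments are $\lesssim s_j^2$. From

$$\big|T_j-|\theta_j|^2\big|\le|\theta_j|(|\zeta_j|+|\zeta_j'|)+|\zeta_j||\zeta_j'|$$

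we get $\big(\mathrm E_f(T_j-|\theta_j|^2)^4\big)^{1/2}\lesssim|\theta_j|^2s_j+s_j^2$.

Let $\bar N$ be the larger of the cut-off parameters of $\lambda$ and $\lambda^*$. Then $d_j=0$ for $|j|\ge\bar N$, and

$$d_j^2\le1\wedge\big((1-\lambda_j)^2+(1-\lambda_j^*)^2\big).$$

The variables $T_j$, $j\ge1$, are independent, and $B(\lambda)+B(\lambda^*)\le2R(\lambda)$. A second application of (5.3) yields

$$(\mathrm E_fD_\lambda^4)^{1/2}\lesssim\frac{\bar N\ell^2}nR(\lambda)+\frac{\bar N^3\ell^4}{n^2}. \tag{5.4}$$

A weight $\lambda^{\beta,N}\in\Lambda$ is at least $1-2^{-1/\ell}\ge1/(2\ell)$ for $0<|j|\le N/2$. Its $\ell_1$-norm is therefore at least $N/(4\ell)$, and by Lemma 7.1 its variance term satisfies $V_\lambda\ge N^2/(16\kappa\ell^2)$. Both $V_\lambda/n_2$ and $V_{\lambda^*}/n_2$ are at most $R(\lambda)$, whence

$$\bar N\lesssim\ell\sqrt{nR(\lambda)} .$$

So the right side of (5.4) is $\lesssim\ell^7R(\lambda)^{3/2}/\sqrt n$, which is (5.2).

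### 5.2. Proof of assertion (2.12)

Let $(\beta,M)$ range over a compact set. For large $n$ there is a weight $\lambda=\lambda^{\beta',N'}\in\Lambda$ with $\beta\le\beta'\le\beta+1/\ell$ and $N_*\le N'\le(1+1/\ell)N_*$. Since $\lambda\ge\lambda^{\beta,N_*}$, we have $B(\lambda)\le MN_*^{-2\beta}$ on $S^\beta(M)$. By Lemma 7.3, $V_\lambda=(1+o(1))v_\beta^2N_*^2$. Insert these bounds in (2.11), and note that $(\log n)^{21}/n=o(r_n(\beta,M))$ uniformly. ∎

## 6. Proof of Lemma 3.1

For $j\ge1$ let $\phi_j(x)=\sqrt2\cos(2\pi jx)$ and $\phi_{-j}(x)=\sqrt2\sin(2\pi jx)$. Put $f_t=1+\sum_jt_j\phi_j$, where $j$ runs over the indices with $\sigma_j>0$. Define the norm

$$\Phi(t)=\Big(\frac1M\sum_j|j|^{2\beta}t_j^2\Big)^{1/2}\vee\frac{\|f_t-1\|_\infty}\eta .$$

If $\Phi(t)\le1$, then $f_t\in S^\beta(M)$ and $f_t\ge1-\eta$.

*The prior.* Let $p$ be the density of independent variables $t_j\sim N(0,\sigma_j)$. Put

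$$\chi=1\wedge\frac{(1-\Phi)_+}{\eta},\qquad m_\chi=\int\chi^2p,\qquad \varpi=\frac{\chi^2p}{m_\chi}.$$

The density $\varpi$ is supported on $\{\Phi\le1\}$.

We claim that $m_\chi\to1$ as $K\to\infty$, uniformly in $\beta$ and $\sigma$. Under $p$, the variable $\sum_j|j|^{2\beta}t_j^2$ has mean at most $(1-2\eta)^2M$ and variance at most $2HM/K$, by (3.1). Furthermore $f_t-1$ is a centred Gaussian trigonometric polynomial of degree at most $K$, with pointwise variance at most $2HK^{-2\beta}$. By Bernstein's inequality for the derivative, its supremum norm is at most twice its maximum modulus over $7K$ equidistant points. Hence $\mathrm E\|f_t-1\|_\infty\lesssim K^{-\beta}\sq\!\!\phantom{.}$ $(\log K)^{1/2}$. It follows that $\Phi\le1-\eta$, and so $\chi=1$, with probability tending to one. This proves the claim.

Almost everywhere we have $|\partial_j\chi|\le\eta^{-1}(K^\beta M^{-1/2}\vee\sqrt2/\eta)$. By (3.1), $\sqrt{\sigma_j}\,\|\partial_j\chi\|_\infty\to0$ uniformly. The triangle inequality in $L^2$ then bounds the Fisher information of the prior, for $K\ge K_0$, by

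$$J_j=4\int(\partial_j\sqrt\varpi)^2\le\frac1{m_\chi}\big(\sigma_j^{-1/2}+2\|\partial_j\chi\|_\infty\big)^2\le\frac1{(1-\eta)^2\sigma_j}. \tag{6.1}$$

*The information in the transcript.* Let $\Phi(t)\le1$. By (2.1), the density of $Z$ relative to $P_0$ is $L_t(z)=\prod_i\langle b_{i,z},f_t\rangle$. Given $Z$, the $X_i$ are independent with densities proportional to $b_{i,Z}f_t$. Thus $\partial_j\log L_t(Z)=\sum_iS_{ij}$, where

$$S_{ij}=\frac{\langle b_{i,Z},\phi_j\rangle}{\langle b_{i,Z},f_t\rangle}=\mathrm E_t\Big(\frac{\phi_j}{f_t}(X_i)\,\Big|\,Z\Big).$$

These variables are centred. For $i\ne i'$, conditional independence gives

$$\mathrm E_tS_{ij}S_{i'j}=\mathrm E_t\Big(\frac{\phi_j}{f_t}(X_i)\frac{\phi_j}{f_t}(X_{i'})\Big)=\Big(\int\phi_j\Big)^2=0 .$$

Since $\langle b,f_t\rangle\ge1-\eta$ for every $b\in\mathcal D$, the Fisher information for $t_j$ satisfies

$$F_j(t)=\sum_i\mathrm E_tS_{ij}^2\le(1-\eta)^{-2}\sum_i\mathrm E_t\langle b_{i,Z},\phi_j\rangle^2 . \tag{6.2}$$

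Let $\nu$ be the law of $b_{i,Z}$ when $i$ is uniform on $\{1,\dots,n\}$, $t\sim\varpi$, and $Z$ is generated under $f_t$. We have $\langle b,\phi_j\rangle^2+\langle b,\phi_{-j}\rangle^2=2|c_j(b)|^2$. Therefore the averages $\bar F_j=\int F_j\varpi$ satisfy

$$\tfrac12(\bar F_j+\bar F_{-j})\le(1-\eta)^{-2}nI_j(\nu). \tag{6.3}$$

If the protocol is non-interactive, then $(Z_0,Z_i)$ has density $\langle b_{i,z},f_t\rangle$ relative to its law under $P_0$. In that case

$$\mathrm E_tS_{ij}^2=\int\frac{\langle b_{i,z},\phi_j\rangle^2}{\langle b_{i,z},f_t\rangle}\,dP_0(z)\le(1-\eta)^{-1}\int\langle b_{i,z},\phi_j\rangle^2\,dP_0(z).$$

So (6.3) holds with $\nu$ the law of $b_{i,Z}$ for uniform $i$ and $Z\sim P_0$. This design depends only on the protocol.

*The van Trees inequality.* We may assume that $\hat f$ has finite maximal risk. Put $\hat t_j=\langle\hat f,\phi_j\rangle$. The function $t\mapsto\varpi(t)L_t(z)$ is Lipschitz with compact support. Integration by parts shows that, under the joint law of $(t,Z)$,

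$$\mathrm E\big[(\hat t_j-t_j)\,\partial_j\log(\varpi L)\big]=1 .$$

The second factor has second moment $J_j+\bar F_j$, because the score is centred given $t$. By the Cauchy–Schwarz inequality, $\mathrm E(\hat t_j-t_j)^2\ge1/(J_j+\bar F_j)$.

Sum over $j$, and apply the convexity of $x\mapsto1/x$ to each pair $\pm j$. By (6.1) and (6.3), the Bayes risk is at least the right side of (3.2). As the prior is supported on $S^\beta(M)$, the lemma follows. ∎

## 7. Appendix

This section contains the properties of the norm $\Gamma$ that were used above.

**Lemma 7.1.** *Every design satisfies $\sum_jI_j\le\kappa$. The function $\Gamma$ is a norm on weights, nondecreasing in each $|\lambda_j|$, and*

$$\kappa^{-1/2}\|\lambda\|_1\le\Gamma(\lambda)\le A\|\lambda\|_1 .$$

*Proof.* Let $b\in\mathcal D$ and $m=\inf b$. Integrating the inequality $(e^\varepsilon m-b)(b-m)\ge0$ gives

$$\sum_j|c_j(b)|^2=\int b^2-1\le(e^\varepsilon m-1)(1-m)\le\frac{(e^\varepsilon-1)^2}{4e^\varepsilon}=\kappa .$$

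The lower bound on $\Gamma$ follows from $\|\lambda\|_1^2\le V(\lambda,\nu)\sum_jI_j$.

For the upper bound, choose $q_j$ with probability $2|\lambda_j|/\|\lambda\|_1$, for $j\ge1$. Then $I_j\ge|\lambda_j|/(A^2\|\lambda\|_1)$, so that $V(\lambda,\nu)\le A^2\|\lambda\|_1^2$.

Homogeneity and monotonicity are clear. The spectrum is linear in the design, so for $0<y<1$ the Cauchy–Schwarz inequality gives

$$V\big(\lambda+\lambda',y\nu+(1-y)\nu'\big)\le\frac{V(\lambda,\nu)}y+\frac{V(\lambda',\nu')}{1-y}.$$

Minimising over $y$, $\nu$ and $\nu'$ proves the triangle inequality. ∎

**Lemma 7.2.** *Let $w(y)=\sin^2(\pi y)/(\pi y)^2$, with $w(0)=1$. Then $\sum_{j\in\mathbb Z}w(y-j)=1$ for all $y$, and $\int w=1$. For $b\in\mathcal D$, $\omega>0$, $y\in\mathbb R$ and $\xi$ uniform on $\mathbb T$,*

$$\mathrm E\Big|\int_0^1\big(b(\omega x+\xi)-1\big)e^{-2\pi\mathrm iyx}\,dx\Big|^2=\sum_j|c_j(b)|^2\,w(j\omega-y).$$

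*Proof.* We have $w(y)=|\int_0^1e^{2\pi\mathrm iyx}dx|^2$. The first identity is Parseval's identity for $x\mapsto e^{2\pi\mathrm iyx}$ on $[0,1)$, and the second follows by integrating it over $y\in[0,1]$. The integral in the display, viewed as a function of $\xi$, has mean zero and Fourier coefficients $c_j(b)\int_0^1e^{2\pi\mathrm i(j\omega-y)x}dx$. Parseval's identity gives the last claim. ∎

**Lemma 7.3.** *The limit (2.6) exists locally uniformly in $\beta>0$ and is continuous in $\beta$. It satisfies $\kappa^{-1/2}\le v_\beta(1+\beta)/(2\beta)\le A$.*

*Proof.* Fix $\beta$, and write $h=h_\beta$ and $\lambda^N=\lambda^{\beta,N}$. Let $N$ and $m$ be positive integers, and let $\nu$ be a design with spectrum $I_j$ and $V(\lambda^N,\nu)<\infty$. Draw $b\sim\nu$ and independent uniform shifts $\xi_0,\dots,\xi_{m-1}$. Define

$$b'(x)=b(mx+\xi_l),\qquad l/m\le x<(l+1)/m .$$

Then $b'\in\mathcal D$. Given $b$, the contributions of the $m$ cells to $c_k(b'-1)$ are independent and centred. By Lemma 7.2 with $\omega=1$ and $y=k/m$, the spectrum of $b'$ is

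$$I_k'=\frac1m\sum_jI_j\,w(k/m-j).$$

Put $\lambda_k'=\sum_jh(j/N)w(k/m-j)$ for $0<|k|\le mN$, and $\lambda_k'=0$ otherwise. By the Cauchy–Schwarz inequality,

$$\frac{(\lambda_k')^2}{I_k'}\le m\sum_jw(k/m-j)\frac{h(j/N)^2}{I_j}.$$

Splitting $k$ into residue classes modulo $m$ shows that $\sum_{k\in\mathbb Z}w(k/m-j)=m$. Summing the display over $k$ and taking the infimum over $\nu$, we obtain $\Gamma(\lambda')\le m\Gamma(\lambda^N)$.

Next, for $0<|k|\le mN$ we have $|\lambda_k'-h(k/(mN))|\le w(k/m)+\delta_N$, where

$$\delta_N=\sup_y\sum_{j\in\mathbb Z}w(y-j)\,|h(j/N)-h(y/N)| .$$

Since $h$ is bounded and uniformly continuous and $w(y)\le(\pi y)^{-2}$, we have $\delta_N\to0$. Hence $\|\lambda'-\lambda^{mN}\|_1\le m+2mN\delta_N$, and Lemma 7.1 gives

$$\frac{\Gamma(\lambda^{mN})}{mN}\le\frac{\Gamma(\lambda^N)}N+A\Big(\frac1N+2\delta_N\Big).$$

The map $N\mapsto\Gamma(\lambda^N)$ is nondecreasing on $(0,\infty)$. Letting first $m\to\infty$ and then $N\to\infty$, we find that the limit superior in (2.6) does not exceed the limit inferior.

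The bounds on $v_\beta$ follow from Lemma 7.1 and $\|\lambda^N\|_1/N\to2\beta/(1+\beta)$. Finally,

$$|\Gamma(\lambda^{\beta,N})-\Gamma(\lambda^{\beta',N})|\le2AN\|h_\beta-h_{\beta'}\|_\infty .$$

So the functions $\beta\mapsto\Gamma(\lambda^{\beta,N})/N$ are equicontinuous, which gives continuity of the limit and locally uniform convergence. ∎
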